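\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exa}[lem]{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sz}{Sz}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Exact covering numbers of wreath products]{Exact covering numbers of wreath products of simple groups with cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a nonabelian finite simple group. Garonzi and Mar\'oti bounded the number $\sigma(S\wr C_m)$ of proper subgroups needed to cover $S\wr C_m$. Their lower bound requires six hypotheses and need not meet their upper bound. We prove a lower bound that has no hypotheses and implies theirs, and we show that their upper bound is the exact value under a single numerical condition. For every $S$ and every $m$, we express $\sigma(S\wr C_m)$ exactly through a weighted covering problem whose size is bounded in terms of $S$ alone. We apply the method to alternating groups, to $\PSL(2,q)$, and to a question of Almeida and Garonzi on pairwise generation.
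\end{abstract}

\maketitle

\section{Introduction}

A \emph{cover} of a noncyclic finite group $X$ is a family of proper subgroups with union $X$, and $\sigma(X)$ is the least size of a cover. Throughout, $S$ is a nonabelian finite simple group and $\alpha(m)$ is the number of distinct prime divisors of $m$. For $m\ge2$, the least of these primes is $\ell$. For a family $\cN$ of proper subgroups of $S$ put
\[
w_m(\cN)=\sum_{M\in\cN}|S:M|^{m-1},\qquad U(\cN)=S\setminus\bigcup_{M\in\cN}M .
\]
Let $\sigma_m(S)$ be the minimum of the \emph{weight} $w_m(\cN)$ over all covers $\cN$ of $S$.

\subsection*{Known results}
Garonzi and Mar\'oti \cite[Theorem 1.1]{GM} proved that
\begin{equation}\label{upper}
\sigma(S\wr C_m)\le\alpha(m)+\sigma_m(S).
\end{equation}
They also proved that $\sigma(S\wr C_m)\ge\alpha(m)+w_m(\cM)$ whenever a family $\cM$ of maximal subgroups and a set $\Sigma\subseteq S$ satisfy six conditions. Those conditions include the following, where $\mu=\min_{M\in\cM}|\Sigma\cap M||M|^{m-1}$:
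\begin{equation}\label{GMhyp}
\begin{gathered}
\text{the sets $\Sigma\cap M$ $(M\in\cM)$ are pairwise disjoint},\qquad \mu\ge(1+\alpha(m))|S|^{m/\ell},\\
\mu\ge|\Sigma\cap H||H|^{m-1}\quad\text{for every proper subgroup $H\notin\cM$.}
\end{gathered}
\end{equation}
They obtained equality in \eqref{upper} for $M_{11}$, for $\PSL(2,p)$ with $p\ge11$ prime and $\ell\ge5$, and for $A_n$ with $12<n\equiv2\pmod 4$. When $n$ has a prime divisor at most $n^{1/3}$, they showed that \eqref{upper} is asymptotically sharp for $A_n$ as $n\to\infty$.

Garonzi \cite{G1} later proved that $\sigma(A_5\wr C_2)=57$. He, and then Almeida and Garonzi \cite{AG}, also treated the related groups $A_n^m\rtimes C_{2m}$. For $m=1$, Fumagalli, Garonzi and Gheri \cite{FGG} computed $\sigma(A_n)$ for $n\equiv3\pmod{18}$. To our knowledge, the theorem of \cite{GM} is still the best result for general $S$.

\subsection*{New results}
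Let $b(S)$ be the largest integer $b$ such that every element of $S$ lies in a proper subgroup of order at least $b$.

\begin{mthm}\label{A}
For every $S$ and every $m\ge2$,
\[
\sigma(S\wr C_m)\ \ge\ \alpha(m)+\min_{\cN}\Bigl(w_m(\cN)+\tfrac12|S|^{m-1-m/\ell}\,|U(\cN)|\Bigr),
\]
where $\cN$ runs over all families of proper subgroups of $S$. If $b(S)^{m-1}\ge2|S|^{m/\ell}$, then
\begin{equation}\label{exact}
\sigma(S\wr C_m)=\alpha(m)+\sigma_m(S).
\end{equation}
\end{mthm}

The inequality implies the lower bound of \cite{GM}; see Remark~\ref{recover}. For any $S$, the condition for \eqref{exact} holds as soon as $b(S)^{\ell-1}\ge2|S|$. If $b(S)^2>|S|$, it holds for all large $m$.

Equality \eqref{exact} can fail when $m$ has small prime divisors. The next theorem gives the correct formula in general. Let $\Lambda$ be the larger of $4\log_2|S|$ and the number of conjugacy classes of $S$. Let $Q$ be the least common multiple of the positive integers not exceeding $\Lambda$. For $d,k\ge1$ put
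\[
W(d,k)=\min_{\cN}\sum_{L\in\cN}|S^d:L\cap S^d|^{k-1}.
\]
Here $\cN$ runs over those covers of $S\wr C_d$ by maximal subgroups that include the normal subgroup of index $r$ for each prime $r\mid\gcd(d,k)$. In particular $W(1,m)=\sigma_m(S)$.

\begin{mthm}\label{B}
Let $S$ and $m$ be arbitrary, and let $d=\gcd(m,Q)$. Then
\[
\sigma(S\wr C_m)=\min\bigl\{\,\alpha(m)-\alpha(d)+W(d,m/d),\ \ 1+|S|^{m-m/s}\,\bigr\},
\]
where $s$ is the least prime that divides $m$ but not $|S|$. The second term is omitted if there is no such prime.
\end{mthm}

Thus the whole sequence $\sigma(S\wr C_m)$ is determined by the covers of the finitely many groups $S\wr C_d$ with $d\mid Q$. On each residue class of $m$ modulo $Q^2$, the term $W(d,m/d)$ is the minimum of finitely many fixed sums of exponentials in $m$, so it equals one of them for all large $m$. The theorem is a reduction to the cases $m\mid Q$ and does not evaluate those cases. Its second term cannot be dropped; see Example~\ref{Sz}.

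For alternating groups we replace the asymptotic formula of \cite{GM} by an exact one, in a range of $n$ that is essentially best possible. Below, $e=2.718\ldots$

\begin{mthm}\label{C}
Fix $0<\varepsilon<1$. Let $n$ be composite and sufficiently large in terms of $\varepsilon$, let $p$ be its least prime divisor, and let $m\ge2$.
\begin{enumerate}
\item[(a)] If $m$ is odd or $n\ge(e+\varepsilon)p^2$, then $\sigma(A_n\wr C_m)=\alpha(m)+\sigma_m(A_n)$.
\item[(b)] Suppose $p\ge5$. Put $k=\lfloor n/3\rfloor$, and put $\eta=1$ if $n=3k+1$ and $\eta=0$ if $n=3k+2$. Then
\[
\sigma_m(A_n)=\Bigl(\frac{n!}{(n/p)!^p\,p!}\Bigr)^m+\sum_{i=1}^{k}\binom ni^m-\eta\,\frac kn\binom nk^m .
\]
\item[(c)] If $m$ is even and $n\le(e-\varepsilon)p^2$, then $\sigma(A_n\wr C_m)/\sigma_m(A_n)\to0$ as $n\to\infty$, uniformly in $m$.
\end{enumerate}
\end{mthm}

\begin{mthm}\label{D}
Let $q\ge11$ be a prime power and let $m\ge3$ be odd. Then
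\[
\sigma(\PSL(2,q)\wr C_m)=\alpha(m)+\Bigl(\frac{q(q-1)}2\Bigr)^m+
\begin{cases}(q+1)^m&\text{if $q$ is odd,}\\ q(q+1)^{m-1}&\text{if $q$ is even.}\end{cases}
\]
For every even $m$ the left side is strictly smaller than the right side.
\end{mthm}

Let $\omega(X)$ be the largest size of a subset of $X$ in which any two distinct elements generate $X$. Almeida and Garonzi \cite{AG} asked whether $\omega(X)/\sigma(X)\to1$ for $2$-generated primitive groups $X$ as $|X|\to\infty$. The answer is no, even when the socle is nonabelian with cyclic quotient.

\begin{mcor}\label{E}
$\displaystyle\limsup_{m\to\infty}\ \omega(A_7\wr C_m)/\sigma(A_7\wr C_m)\le 7/10$.
\end{mcor}

\subsection*{Method}
Earlier lower bounds count elements, using Mar\'oti's definite unbeatability \cite{M} or Swartz's refinement of it \cite{Sw}. They require a candidate for the optimal cover. We instead restrict a cover of $S\wr C_m$ to a random copy of $S$, or of certain cosets in $S\wr C_d$, and average. This needs no knowledge of the optimal cover. The idea is in the spirit of the no-homomorphism lemma of Albertson and Collins \cite{AC}.

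We use the classification of finite simple groups through one result \cite{GuM,KLS}: \emph{$S$ has two conjugacy classes such that no proper subgroup meets both.} Its use in covering problems is due to Garonzi \cite{G2}. Theorem~\ref{B} does not depend on it.

\section{Maximal subgroups}\label{sec:max}

The material of this section is essentially standard; compare \cite{GM,G1}. We identify $S$ with its group of inner automorphisms. Write $G=S\wr C_m=N\rtimes\langle\gamma\rangle$, where $N=S^m$ and $(y_1,\dots,y_m)^\gamma=(y_m,y_1,\dots,y_{m-1})$. The maximal subgroups containing $N$ are the groups $G(r)=N\langle\gamma^r\rangle$ for primes $r\mid m$. Every cyclic subgroup of $G$ has a generator in a coset $N\gamma^u$ with $u\mid m$.

For $u\mid m$, the \emph{cycle products} of $g=(x_1,\dots,x_m)\gamma^u$ are
\[
\pi_i(g)=x_ix_{i+u}\cdots x_{i+m-u}\qquad(1\le i\le u).
\]
For $u=1$ we write $\pi(g)$. We have $\pi_i(g^y)=\pi_i(g)^{y_i}$ for $y\in N$, and elements of $N\gamma^u$ with the same cycle products are $N$-conjugate. If $j\equiv i\pmod u$, the $j$th coordinate of $g^{m/u}$ is conjugate to $\pi_i(g)$.

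A subgroup of \emph{product type over $M$} is a group $(M\wr C_m)^y$, where $M<S$ and $y\in N$ has $y_1=1$. Every $N$-conjugate of $M\wr C_m$ has product type over some conjugate of $M$. Identify $N\gamma$ with $S\times S^{m-1}$ by
\[
g=(x_1,\dots,x_m)\gamma\ \longmapsto\ (\pi(g);\ x_1,\ x_1x_2,\ \dots,\ x_1\cdots x_{m-1}).
\]
The element $g$ lies in $(M\wr C_m)^y$ if and only if $x_i\in y_i^{-1}My_{i+1}$ for all $i$ modulo $m$. Hence, in these coordinates,
\begin{equation}\label{box}
(M\wr C_m)^y\cap N\gamma=M\times My_2\times\dots\times My_m .
\end{equation}
So $|S:M|^{m-1}$ subgroups of product type over $M$ cover $\{g\in N\gamma:\pi(g)\in M\}$. Together with the groups $G(r)$, this gives \eqref{upper}.

Let $r\mid m$ be prime, let $A$ be a coset of $S$ in $\Aut(S)$ with $A^r=S$, and let $a\in A$. Put
\[
\Delta=\{y\in N: y_i=y_{i+m/r}^{\,a}\text{ for }1\le i\le m-m/r\},\qquad h=(1,\dots,1,a^r)\gamma .
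\]
Then $h$ normalizes $\Delta$ and $h^m\in\Delta$. We call any $N$-conjugate of $\Delta\langle h\rangle$ \emph{diagonal of type $(r,A)$}. It meets each coset of $N$ in exactly $|S|^{m/r}$ elements.

\begin{lem}\label{max}
A maximal subgroup $H$ of $G$ not containing $N$ is of product type or diagonal.
\end{lem}

\begin{proof}
After conjugating by $N$, we may assume that $H$ contains an element $h=(1,\dots,1,z)\gamma$. Then $H=(H\cap N)\langle h\rangle$. We have $y^h=(y_m^z,y_1,\dots,y_{m-1})$ and $h^m=(z,\dots,z)$. So the $m$ projections of $H\cap N$ are equal and contain $z$. If they lie in some $M<S$, then $H\le M\wr C_m$, and equality holds by maximality.

Otherwise $H\cap N$ is a proper subdirect product in $S^m$. By Scott's lemma \cite{Sc}, it is a direct product of full diagonal subgroups on the parts of a partition of the coordinates. This partition is $\gamma$-invariant. So for some divisor $t>1$ of $m$ and some $a_i\in\Aut(S)$, the group $H\cap N$ is defined by the equations $y_i=y_{i+m/t}^{\,a_i}$ for $1\le i\le m-m/t$. Invariance under $h$ says that all $a_i$ are equal and that $a_1^t=z$. Take a prime $r\mid t$ and $a=a_1^{t/r}$. Then $H\le\Delta\langle h\rangle$, and again equality holds.
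\end{proof}

\begin{lem}\label{cyc}
Let $u\mid m$.
\begin{enumerate}
\item[(a)] If $H$ has product type over $M$, each cycle product of an element of $H\cap N\gamma^u$ lies in a conjugate of $M$.
\item[(b)] If $H$ has type $(r,A)$ and $u\mid m/r$, the cycle products of a uniformly random element of $H\cap N\gamma^u$ are independent. Each is distributed as the $r$th power of a uniformly random element of $A$.
\item[(c)] If $H$ has type $(r,A)$ and $u\nmid m/r$, no element of $H\cap N\gamma^u$ has exactly one trivial cycle product.
\item[(d)] For each type $(r,A)$, the set $\{g\in N\gamma:\pi(g)=a^r\text{ for some }a\in A\}$ is covered by at most $|S|^{m-m/r}$ proper subgroups.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear.

In (b), the stated distribution is invariant under conjugation by $S$ in each coordinate, so we may take $H=\Delta\langle h\rangle$. Put $z=a^r$. Then $h^u=(1,\dots,1,z,\dots,z)\gamma^u$, with $u$ entries equal to $z$. For $y\in\Delta$, let $v_i$ be the ordered product of the $y_j$ with $j\equiv i\pmod u$ and $j>m-m/r$. If $y$ is uniform in $\Delta$, then $v_1,\dots,v_u$ are independent and uniform in $S$. Now (b) follows from
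\[
\pi_i(yh^u)=v_i^{a^{r-1}}\cdots v_i^{a}\,v_i\,a^r=\bigl((av_i)^z\bigr)^r .
\]

For (c), let $g\in H\cap N\gamma^u$. Since $g^{m/u}\in H\cap N$, its coordinates $i$ and $i+m/r$ are both trivial or both nontrivial. These indices are incongruent modulo $u$.

For (d), fix $H$ of type $(r,A)$. By (b), each element of the given set is $N$-conjugate to an element of $H$. The number of conjugates of $H$ is at most $|G:H|=|S|^{m-m/r}$.
\end{proof}

\section{Averaging, and the proof of Theorem \ref{A}}

Let $m\ge2$. A \emph{charge} is a function $c:S\to[0,\infty)$, and we write $c(X)=\sum_{x\in X}c(x)$. Call $c$ \emph{admissible} if
\[
\sum_{a\in A}c(a^r)\le\tfrac12|S|^{m-m/r}\qquad\text{for every type }(r,A).
\]

\begin{prop}\label{key}
If $c$ is admissible, then
\[
\sigma(G)\ge\alpha(m)+\min_{\cN}\bigl(w_m(\cN)+c(U(\cN))\bigr),
\]
where $\cN$ runs over all families of proper subgroups of $S$.
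\end{prop}

Enlarging a member of $\cN$ increases neither term, so the minimum is attained by a family of maximal subgroups.

\begin{proof}
Let $\cC$ be a cover of $G$ by maximal subgroups. Suppose it has $t_0$ members containing $N$, $t_1$ members of product type, and $t_2$ diagonal members.

Choose $v\in S^{m-1}$ uniformly at random, and consider the \emph{line} $S\times\{v\}\subseteq N\gamma$. No $G(r)$ meets it. By \eqref{box}, a member of product type over $M$ meets it with probability $|S:M|^{1-m}$, and then the intersection is $M\times\{v\}$. Let $\cN_v$ be the family of subgroups $M$ that arise in this way. Then
\[
\mathbb E\,w_m(\cN_v)\le t_1 .
\]
If $x\in U(\cN_v)$, then $(x;v)$ lies in a diagonal member of $\cC$. For $H$ of type $(r,A)$, Lemma~\ref{cyc}(b) gives
\[
\mathbb E\sum_{x:\,(x;v)\in H}c(x)=|S|^{1-m}\sum_{g\in H\cap N\gamma}c(\pi(g))=|S|^{m/r-m}\sum_{a\in A}c(a^r)\le\frac12 .
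\]
Hence $\mathbb E\,c(U(\cN_v))\le t_2/2$, and the minimum in the statement is at most $t_1+t_2/2$.

It remains to show that $t_0+t_2/2\ge\alpha(m)$. This is clear unless $G(r)\notin\cC$ for some prime $r\mid m$. In that case take conjugacy classes $X_1,X_2$ of $S$ such that no proper subgroup meets both. They are nontrivial, so each has at least $5$ elements. The set
\[
Y=\{g\in N\gamma^r:\pi_1(g)\in X_1,\ \pi_2(g)\in X_2\}
\]
has size $|X_1||X_2||S|^{m-2}$. It misses $G(r')$ for $r'\ne r$, and by Lemma~\ref{cyc}(a) it misses every subgroup of product type. So the diagonal members of $\cC$ cover $Y$.

If $m\ge3$, this gives $t_2\ge25\,|S|^{m-2-m/\ell}$. This bound equals $25$ for $m=3$ and is at least $25\cdot60^{m/2-2}$ for $m\ge4$, so $t_2\ge2m\ge2\alpha(m)$. If $m=2$, a diagonal subgroup meets $N$ in the graph of an automorphism. It therefore contains at most $|X_1|$ elements of $Y$, and $t_2\ge5>2\alpha(2)$.
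\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The constant charge $c=\frac12|S|^{m-1-m/\ell}$ is admissible, which gives the inequality. If $b(S)^{m-1}\ge2|S|^{m/\ell}$, every element of $S$ lies in a proper subgroup $M$ with $|S:M|^{m-1}\le c$. Adding one such subgroup to $\cN$ for each element of $U(\cN)$ produces a cover. Thus $w_m(\cN)+c|U(\cN)|\ge\sigma_m(S)$ for every $\cN$, and \eqref{upper} completes the proof.
\end{proof}

\begin{rem}\label{recover}
Assume only \eqref{GMhyp}, and put $\theta=|S|^{m-1}/\mu$. Then $\theta\le\frac12|S|^{m-1-m/\ell}$. For any family $\cN$,
\begin{align*}
w_m(\cM\setminus\cN)&\le\theta\sum_{M\in\cM\setminus\cN}|\Sigma\cap M|
\le\theta\sum_{H\in\cN\setminus\cM}|\Sigma\cap H|+\theta|U(\cN)|\\
&\le w_m(\cN\setminus\cM)+\theta|U(\cN)| .
\end{align*}
So Theorem~\ref{A} gives $\sigma(G)\ge\alpha(m)+w_m(\cM)$, which is the lower bound of \cite{GM}.
\end{rem}

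\section{Proof of Theorem \ref{B}}

\subsection*{A second description of $G$}
Put $k=m/d$ and $K=S\wr C_d=B\rtimes\langle\delta\rangle$, where $B=S^d$. For primes $r\mid d$ put $K(r)=B\langle\delta^r\rangle$. Let $\zeta$ be the standard generator of the top group of $K\wr C_k$.

Let $f_1,\dots,f_k$ be any integers with sum $1$. The element $(\delta^{f_1},\dots,\delta^{f_k})\zeta$ has $k$th power $(\delta,\dots,\delta)$. So it has order $m$ and permutes the $m$ simple factors of $B^k$ in a single cycle. We may therefore identify $G$ with a subgroup of $K\wr C_k$ in such a way that
\begin{equation}\label{embed}
N=B^k,\qquad\gamma=(\delta^{f_1},\dots,\delta^{f_k})\zeta .
\end{equation}
Each copy of $B$ consists of the factors of $S^m$ whose indices lie in one residue class modulo $k$.

Let $\Omega$ be the set of maximal subgroups of $K$ not containing $B$. Since $B$ is the unique minimal normal subgroup of $K$, each $L\in\Omega$ is self-normalizing. It has $\iota(L)=|B:L\cap B|>1$ conjugates, and $B$ permutes them transitively.

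Let $\Omega^{(k)}$ be the set of $k$-tuples $\mathbf L=(L_1,\dots,L_k)$ of mutually conjugate members of $\Omega$. The group $G$ acts on this set: $(x_1,\dots,x_k)\zeta^j$ puts $L_i^{x_i}$ in position $i+j$ modulo $k$. The stabilizers $G_{\mathbf L}$ are proper subgroups of $G$.

\begin{lem}\label{stab}
Let $H$ be a maximal subgroup of $G$ of product type, or of type $(r,A)$ with $r\mid d$. Then $H=G_{\mathbf L}$ for some $\mathbf L\in\Omega^{(k)}$.
\end{lem}

\begin{proof}
The projection $R$ of $H\cap N$ to the first copy of $B$ is proper. In the diagonal case this is because $k\mid m/r$. Take $g=(x_1,\dots,x_k)\zeta\in H\cap N\gamma$. The first coordinate $x=x_1\cdots x_k$ of $g^k$ lies in $B\delta$, normalizes $R$, and satisfies $x^d\in R$. Hence $R\langle x\rangle$ is a proper supplement to $B$ in $K$, and it lies in some $L_1\in\Omega$. Put $L_{i+1}=L_i^{x_i}$ for $i<k$. The resulting tuple is fixed by $g$ and by $H\cap N$, hence by $H$.
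\end{proof}

\subsection*{Upper bounds}
Let $\cN$ attain $W(d,k)$. Select $G(r)$ for each prime $r\mid m$ such that $r\nmid d$ or $K(r)\in\cN$. Also select all $G_{\mathbf L}$ with $L_1\in\cN\cap\Omega$. This gives at most $\alpha(m)-\alpha(d)+W(d,k)$ subgroups.

Suppose $g=(x_1,\dots,x_k)\zeta^j\in N\gamma^j$ lies in no selected $G(r)$. Since $G(r)$ is selected for every prime $r\mid k$, we have $\gcd(j,k)=1$. The first coordinate of $g^k$ lies in $B\delta^j$, so it lies in no $K(r)\in\cN$. It therefore lies in some $L_1\in\cN\cap\Omega$. The rule $L_{i+j}=L_i^{x_i}$ now defines a tuple fixed by $g$. So the selected subgroups cover $G$.

Next suppose that $s$ exists. If $g\notin G(s)$, then $\langle g\rangle$ contains a Sylow $s$-subgroup of $G$, so $g$ centralizes a conjugate of $\gamma^{m/s}$. The element $\gamma^{m/s}$ has $|S|^{m-m/s}$ conjugates. Hence $\sigma(G)\le1+|S|^{m-m/s}$.

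\subsection*{Lower bound}
Let $\cC$ be a cover of $G$ by maximal subgroups. Let $u$ be the largest divisor of $m$ such that $G(r)\notin\cC$ for all primes $r\mid u$. Then $\gcd(u,m/u)=1$, and exactly $\alpha(m)-\alpha(u)$ members of $\cC$ contain $N$. None of these members meets a coset $N\gamma^j$ with $j\mid u$.

\smallskip
\emph{Case 1: $u>\Lambda$.} Choose $z_1,\dots,z_u\in S$ so that every conjugacy class is represented and exactly one $z_i$ is trivial. Let $Y$ be the set of the $|S|^{m-u}$ elements of $N\gamma^u$ with these cycle products. Since $S$ is not a union of conjugates of a proper subgroup, no subgroup of product type meets $Y$.

So any $H\in\cC$ that meets $Y$ has some type $(r,A)$. Lemma~\ref{cyc}(c) gives $u\mid m/r$. Thus $r\nmid u$, and $G(r)\in\cC$. By Lemma~\ref{cyc}(b), the map $a\mapsto a^r$ from $A$ to $S$ is onto, hence bijective. The unique $a\in A$ with $a^r=1$ commutes with $S$, so it is trivial. Therefore $A=S$ and $r\nmid|S|$, so $s$ exists and $r\ge s$. Lemma~\ref{cyc}(b) also gives
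\[
|H\cap Y|=|S|^{m/r-u}\le|S|^{m/s-u}.
\]
At least $|S|^{m-m/s}$ members of $\cC$ therefore meet $Y$. Counting $G(r)$ as well, we get $|\cC|\ge1+|S|^{m-m/s}$.

\smallskip
\emph{Case 2: $u\le\Lambda$.} Now $u\mid d$ and $\gcd(u,k)=1$. In \eqref{embed}, choose the $f_i$ with sum $1$ so that all of them are congruent to $k^{-1}$ modulo $u$. For $j\mid u$, any sum of $j$ cyclically consecutive $f_i$ is divisible by $j$. Hence
\[
\gamma^j=(\delta^{je_1},\dots,\delta^{je_k})\zeta^j
\]
for integers $e_i$, depending on $j$, with sum $1$. For $x\in B\delta^j$ put
\[
\hat x=(x^{e_1},\dots,x^{e_k})\zeta^j\in N\gamma^j .
\]
This defines $\hat x$ for all $x$ in $Z=\bigcup_{j\mid u}B\delta^j$.

Since $\zeta^j$ is a $k$-cycle, we have $\hat x^k=(x,\dots,x)$. It follows that the tuples fixed by $\hat x$ are exactly the $(L,\dots,L)$ with $x\in L\in\Omega$. Also, an element of $C_N(\hat x)$ is determined by its first coordinate in $B^k$, so $|C_N(\hat x)|\le|S|^d$.

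For each member of $\cC$ to which Lemma~\ref{stab} applies, choose one tuple that it stabilizes. Let $T$ be the set of chosen tuples. Let $\cD$ be the set of the remaining diagonal members of $\cC$; each has a type $(r,A)$ with $r\nmid d$. Then
\begin{equation}\label{count}
|\cC|=\alpha(m)-\alpha(u)+|T|+|\cD| .
\end{equation}
Choose $y=(y_1,\dots,y_k)\in B^k$ uniformly at random, and put
\[
\cN_y=\{L\in\Omega:(L^{y_1},\dots,L^{y_k})\in T\}.
\]
A tuple $\mathbf L\in T$ equals $(L^{y_1},\dots,L^{y_k})$ with probability $\iota(L_1)^{-k}$ for each of the $\iota(L_1)$ conjugates $L$ of $L_1$. Therefore
\[
\mathbb E\sum_{L\in\cN_y}\iota(L)^{k-1}=|T| .
\]

Call $y$ \emph{bad} if $\hat x^y$ lies in a member of $\cD$ for some $x\in Z$. If $y$ is not bad, every $\hat x^y$ fixes a tuple in $T$, and so $\cN_y$ covers $Z$. Add to $\cN_y$ the $\alpha(d)-\alpha(u)$ groups $K(r)$ with $r\nmid u$. The result covers $K$, because a cyclic subgroup contained in none of the added groups has a generator in $Z$. It includes $K(r)$ for all primes $r\mid\gcd(d,k)$, so it competes in the definition of $W=W(d,k)$. Taking expectations gives
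\begin{equation}\label{Wineq}
W\le\alpha(d)-\alpha(u)+|T|+W\cdot\Pr(y\text{ is bad}).
\end{equation}

We claim that the last term is at most $|\cD|$. The cover of $K$ described after \eqref{box}, with its members enlarged to maximal subgroups if necessary, shows that $W\le\alpha(d)+\sigma_m(S)$. Covering $S$ by its nontrivial cyclic subgroups gives $\sigma_m(S)\le|S|(|S|/2)^{m-1}$. Hence $W\le3d\,(|S|/2)^m$.

Let $H\in\cD$ have type $(r,A)$. Since $r\nmid d$, we have $r>4\log_2|S|$ and $d\le m/r$. For each of the at most $d|S|^d$ elements $x\in Z$,
\[
\Pr(\hat x^y\in H)\le\frac{|H\cap N\hat x|\,|C_N(\hat x)|}{|N|}\le|S|^{m/r+d-m}.
\]
Since $3d^2\le|S|^d$, the contribution of $H$ to $W\cdot\Pr(y\text{ is bad})$ is at most
\[
3d^2\,|S|^{2d+m/r}\,2^{-m}\le|S|^{4m/r}\,2^{-m}\le1 .
\]
This proves the claim. Now \eqref{count} and \eqref{Wineq} give $|\cC|\ge\alpha(m)-\alpha(d)+W$. \qed

\begin{exa}\label{Sz}
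Let $S=\Sz(8)$, of order $29120$, and let $m$ be an odd multiple of $3$. We show that
\[
\sigma(S\wr C_m)=1+|S|^{2m/3}.
\]
The upper bound is Theorem~\ref{B} with $s=3$. Let $\Sigma$ be the set of elements of order $5$. By \cite{Atlas}, each lies in a unique maximal subgroup, of order $20$, and its centralizer in $\Aut(S)=S{:}3$ is cyclic of order $15$. Hence each coset $A$ has at most $|\Sigma|$ elements $a$ with $a^r\in\Sigma$.

Consider the set $\{g\in N\gamma:\pi(g)\in\Sigma\}$. By Lemma~\ref{cyc}(b), a diagonal subgroup contains a proportion at most $|S|^{-2m/3}$ of it. By \eqref{box}, a subgroup of product type contains a proportion at most $(20/|S|)^m<|S|^{-2m/3}$. So at least $|S|^{2m/3}$ members of any cover meet this set. A cover by exactly $|S|^{2m/3}$ maximal subgroups would consist of diagonal subgroups only, and these miss $(x,1,\dots,1)$ for $x\neq1$. This proves the formula.

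The same count shows that the first term in Theorem~\ref{B} is at least $\alpha(m)-\alpha(d)+|S|^{2m/3}$. So the second term is needed.
\end{exa}

\section{Proof of Theorem \ref{C}}

Here $S=A_n$ with $n$ large, so $\Aut(S)=S_n$. All estimates are uniform in $m$.

\subsection*{Index estimates}
The stabilizer of a partition into $a$ equal blocks has index $I(a)=n!/((n/a)!^a\,a!)\le a^n$. Extend $F=\log I$ to real $a$ by the gamma function. With $t=n/a$ and $\psi=\Gamma'/\Gamma$, Stirling's formula gives, uniformly for $2\le a\le n^{2/3}$,
\begin{gather*}
F(a)=n\log a+O(a\log n),\\
F'(a)=t\psi(t+1)-\log\Gamma(t+1)-\psi(a+1)=t+O(\log n)\ge\tfrac12n^{1/3}.
\end{gather*}
For $n^{2/3}\le a\le n/2$, the stabilizer has order at most $(n/a)^na^a$. The logarithm of this bound is convex in $a$. So the bound is at most $n^{(1/2+o(1))n}$, and at most $n^{(1/3+o(1))n}$ if $a\le n/3$. A proper primitive subgroup of $A_n$ has order less than $4^n$ \cite{PS}. Since $p\le\sqrt n$, we obtain two facts.
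\begin{enumerate}
\item[(E1)] A maximal subgroup of index at most $9^n$ is the stabilizer of a subset or of a partition into at most $9$ blocks.
\item[(E2)] Let $p\ge5$ and $I=I(p)$. Let $\cW$ be the family of the $I$ stabilizers of partitions into $p$ equal blocks. Then $p^ne^{-o(n)}\le I\le p^n$, and every transitive maximal subgroup outside $\cW$ has index at least $n^2I$.
\end{enumerate}

\subsection*{Part (a) for $p\le3$}
The group $S$ is covered by the stabilizers of partitions into two parts, together with the stabilizers of partitions into three equal blocks if $p=3$. These are at most $3^n$ subgroups, each of index at most $3^n$. Hence $b(S)\ge|S|/3^n\ge2|S|^{2/3}$ and $\sigma_2(S)\le9^n$. For $m\ge3$ we have $m/\ell\le2(m-1)/3$, so Theorem~\ref{A} applies.

Let $m=2$ and $L=\operatorname{lcm}(1,\dots,9)$. Call $x,y\in S$ equivalent if $x^L$ and $y^L$ have the same orbits, and $x$ and $y$ permute these orbits in the same way. If $x$ stabilizes a subset, or a partition into at most $9$ blocks, then the subset or the blocks are unions of orbits of $x^L$. So equivalent elements lie in the same subgroups from (E1).

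Write $[x]$ for the equivalence class of $x$, and put $c(x)=9^n/|[x]|$. If $\cN$ is a family of maximal subgroups with $w_2(\cN)<\sigma_2(S)$, then $U(\cN)$ is a nonempty union of classes. Thus $c(U(\cN))\ge9^n\ge\sigma_2(S)$. By Proposition~\ref{key}, it remains to show that $c$ is admissible.

Suppose $x^L$ has $t$ orbits, of sizes $n_1,\dots,n_t$. Consider a cycle of $x$ that splits into $g$ of these orbits, each of size $v$. There are $v!^{\,g-1}(v-1)!$ cycles on the same points that permute these orbits in the same way. Therefore
\[
|[x]|\ge\prod_i(n_i-1)!\ge2^{-n}\prod_i n_i!\ge n!/(2t)^n .
\]
If $a\in S_n$ has at most $n/(200L)$ cycles, then $a^{2L}$ has at most $n/100$ orbits, and so $c(a^2)\le(9e/50)^n=o(1)$.

The mean of $n^{\text{number of cycles}}$ over $S_n$ is $\binom{2n-1}{n}\le4^n$. So the remaining $a$ form a proportion at most $4^nn^{-n/(200L)}=o(9^{-n})$ of $S_n$. Since $c\le9^n$, the mean of $c(a^2)$ over either coset of $A_n$ is $o(1)$. Hence $c$ is admissible.

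\subsection*{Parts (a) and (b) for $p\ge5$}
Write $b_i=\binom ni$, and let $V$ be the right side of (b). Let $\cM$ consist of $\cW$ and the stabilizers of the subsets of sizes $1,\dots,k$.

Each $n$-cycle lies in exactly one member of $\cM$, which belongs to $\cW$. Every other element of $A_n$ has at least three cycles, so it has one of length at most $k$. If $\eta=1$ and it has no cycle of length less than $k$, then it has type $(k,k,k+1)$. So when $\eta=1$ we still have a cover after discarding the stabilizers of the $k$-sets that contain a fixed point. This shows that $\sigma_m(S)\le V$.

For the lower bound we use elements with three cycles, as in \cite{Sw,FGG}.

\smallskip
\emph{Claim.} For each $1\le i\le k-\eta$ there is a cycle type $T_i=(i,j,n-i-j)$, with $j>k$ and $n-i-j>k$, that occurs in no member of $\cW$. If $\eta=1$, the type $T_k=(k,k+1,k)$ occurs in no member of $\cW$.

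\smallskip
Suppose an element with three cycles lies in a member of $\cW$. It has one, two or three orbits on the blocks. So either $p$ divides all three cycle lengths, or one length is $tn/p$ for an integer $t$ and the other two are both multiples of $p-t$ or both multiples of $n/p$. Every multiple of $n/p$ is at distance at least $n/(3p)\ge\sqrt n/3$ from $n/3$. Also $p\nmid k+1$, because $3(k+1)-n\in\{1,2\}$. So $j=k+1$ works for $k-4\le i\le k$.

For $i\le k-5$, choose $j\in\{k+1,k+2,k+3\}$ subject to two requirements. The first is $p\nmid j$. The second is $p-t\nmid j$ if $i=tn/p$, and $n/p\nmid n-i-j$ if $i$ is not a multiple of $n/p$. The numbers $p$, $p-t$ and $n/p$ are at least $3$, so each requirement excludes at most one value of $j$. Any remaining value works. This proves the claim.

\smallskip
Define $c$ by spreading a total charge of $I^m$ evenly over the $n$-cycles, and a total charge of $b_i^m$ evenly over the elements of type $T_i$ for each $i\le k-\eta$. If $\eta=1$, also spread $b_k^m/\lambda$ evenly over the elements of type $T_k$, where $\lambda=k/(n-k)$. Each total is at most $I^m$, and each type has at least $|S|/n^3$ elements. Therefore
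\begin{equation}\label{cmax}
c(x)\le n^3I^m/|S|\qquad\text{for all }x\in S.
\end{equation}

We next show that $c(H)\le|S:H|^{m-1}$ for every maximal subgroup $H\notin\cM$. If $H$ is transitive, this follows from \eqref{cmax} and (E2). Otherwise $H$ is the stabilizer of a $v$-set with $k<v<n/2$. An element of type $T_i$ stabilizes at most two $v$-sets, and at most one if $\eta=1$ and $i=k$. We have $1/\lambda=2+o(1)$, and $b_i/b_{i+1}\le\frac12+o(1)$ for $i\le k$. Double counting gives
\[
\frac{c(H)}{b_v^{m-1}}\le(2+o(1))\sum_{i=1}^k\Bigl(\frac{b_i}{b_{k+1}}\Bigr)^m\le\frac23+o(1)<1 .
\]
So, in minimizing $w_m(\cN)+c(U(\cN))$ over families of maximal subgroups, we may delete the members outside $\cM$.

Now let $\cN\subseteq\cM$. Consider a member of $\cW$, or the stabilizer of an $i$-set with $i\le k-\eta$. It contains elements of total charge equal to its weight that lie in no other member of $\cM$. It therefore contributes its weight whether or not it belongs to $\cN$. This gives the value $V$ if $\eta=0$.

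If $\eta=1$, let $\beta$ be the proportion of $k$-sets whose stabilizers are missing from $\cN$. The stabilizers that are present have weight $(1-\beta)b_k^m$, which is enough if $\beta\le k/n$. Suppose $\beta>k/n$. In the Kneser graph of disjoint $k$-sets, the least eigenvalue is $-\lambda$ times the degree \cite{L}. So the proportion of its edges that join two missing sets is at least
\[
\beta^2-\lambda\beta(1-\beta)=\beta(1+\lambda)(\beta-k/n)\ge\lambda(\beta-k/n).
\]
The uncovered elements of type $T_k$ thus have charge at least $(\beta-k/n)b_k^m$. In both cases the $k$-sets contribute at least $(1-k/n)b_k^m$.

We have shown that $w_m(\cN)+c(U(\cN))\ge V$ for every $\cN$. Applying this to covers proves (b).

By \eqref{cmax}, $\sum_{a\in A}c(a^r)\le n^3I^m$. Hence $c$ is admissible if $n^2I\le|S|^{1-1/\ell}$. For odd $m$ this holds because $I\le n^{n/2}$. For $n\ge(e+\varepsilon)p^2$ it holds because $I\le(n/(e+\varepsilon))^{n/2}$, while $|S|^{1/2}=(n/e)^{n/2}e^{o(n)}$. Proposition~\ref{key} and \eqref{upper} now give (a).

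\subsection*{Part (c)}
Here $p\ge5$, so the $n$-cycles are squares in $A_n$. All other elements are intransitive. By Lemma~\ref{cyc}(d) and \eqref{box},
\[
\sigma(G)\le\alpha(m)+|S|^{m/2}+2^{nm}.
\]
On the other hand $\sigma_m(S)\ge I^m$ by (b), and $I\ge(n/(e-\varepsilon))^{n/2}e^{-o(n)}$ by (E2). Hence $|S|^{1/2}/I\to0$ and $2^n/I\to0$, and (c) follows. \qed

\section{Proofs of Theorem \ref{D} and Corollary \ref{E}}

\begin{proof}[Proof of Theorem \ref{D}]
Let $S=\PSL(2,q)$, $d=\gcd(2,q-1)$ and $\nu=q(q-1)/2$. By Dickson \cite{D}, a maximal subgroup of $S$ is a Borel subgroup, a dihedral group of order $2(q\pm1)/d$, a subfield subgroup, or one of $A_4,S_4,A_5$.

Let $\cD$ be the family of the $\nu$ dihedral subgroups of order $2(q+1)/d$. Together with the $q+1$ Borel subgroups, they cover $S$. If $q$ is even, one Borel subgroup can be dropped: the involutions lie in members of $\cD$, and the other nontrivial elements of a Borel subgroup fix two points of the projective line. So \eqref{upper} gives the upper bound.

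Let $\Sigma$ be the set of elements of order $(q+1)/d$. Since $q\ge11$, each lies in a unique maximal subgroup, which belongs to $\cD$. Let $c=c_1+c_2$, where $c_1$ spreads a total charge of $\nu^m$ evenly over $\Sigma$. For odd $q$, let $c_2$ equal $(q+1)^{m-1}/(q-1)$ on the nontrivial unipotent elements. For even $q$, let $c_2$ equal $(q+1)^{m-1}$ on the elements of order $q-1$. Elsewhere put $c_2=0$; in particular $c_2$ vanishes on the members of $\cD$.

Let $\cN$ be a family of maximal subgroups. Then $w_m(\cN\cap\cD)+c_1(U(\cN))=\nu^m$. Put $R=w_m(\cN\setminus\cD)+c_2(U(\cN))$.

Suppose $q$ is odd. There are $q^2-1$ nontrivial unipotent elements. A maximal subgroup containing one is a Borel subgroup, a subfield subgroup, or one of $A_4,S_4,A_5$ with $q\ge25$. In each case it contains at most $q-1$ of them and has index at least $q+1$. Hence $R\ge(q+1)^m$.

Suppose $q$ is even. Any two Borel subgroups meet in a cyclic group of order $q-1$. The only other maximal subgroup containing this cyclic group is its normalizer, of index $q(q+1)/2$. Distinct pairs give distinct cyclic groups and distinct normalizers. If $t$ Borel subgroups are missing from $\cN$, it follows that
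\[
R\ge\Bigl(q+1-t+\binom t2\Bigr)(q+1)^{m-1}\ge q(q+1)^{m-1}.
\]

We now check that $c$ is admissible for odd $m$. The centralizer in $\Aut(S)$ of an element of $\Sigma$ is a cyclic subgroup of $\PGL(2,q)$ of order $q+1$. So if $r$ is odd and $a^r\in\Sigma$, then $a\in\Sigma$. Therefore
\[
|S|^{m/r-m}\sum_{a\in A}c(a^r)\le\frac{\nu^m+|S|\max c_2}{|S|^{2m/3}}.
\]
The right side decreases with $m$. At $m=3$ it equals
\[
\frac{q(q-1)}{2(q+1)^2}+\frac{2(q+1)}{q(q-1)^2}\quad(q\text{ odd}),\qquad
\frac{q(q-1)}{8(q+1)^2}+\frac{q+1}{q(q-1)}\quad(q\text{ even}).
\]
Both values are less than $\frac12$ for $q\ge11$. Proposition~\ref{key} gives the lower bound.

Finally let $m$ be even. An element of $S$ that lies in no Borel subgroup is a square in $\PGL(2,q)$. So Lemma~\ref{cyc}(d) and \eqref{box} give $\sigma(G)\le\alpha(m)+(q+1)^m+2|S|^{m/2}$. Both $|S|^{m/2}$ and $(q+1)^{m-1}$ are less than $\nu^m/3$, so this bound is smaller than the stated value.
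\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
The maximal subgroups of $A_7$ are the stabilizers of subsets of sizes $1$, $2$ and $3$, of indices $7$, $21$ and $35$, and two classes of subgroups $\PSL(3,2)$, of index $15$ \cite{Atlas}. Every element fixes a point, is a $7$-cycle, or has type $(2,2,3)$. An element of type $(2,2,3)$ lies in two stabilizers of $2$-sets, one stabilizer of a $3$-set, and no other maximal subgroup. Thus $b(A_7)=120>|A_7|^{1/2}$, and \eqref{exact} holds for large $m$.

Consider a cover of $A_7$ by maximal subgroups. If it has a member of index $35$, its weight is at least $35^{m-1}$. If not, the $2$-sets whose stabilizers it omits intersect pairwise, so there are at most $6$ of them. Hence $\sigma(A_7\wr C_m)\ge15\cdot21^{m-1}$ for large $m$.

Now take a pairwise generating subset of $G=A_7\wr C_m$. Each proper subgroup contains at most one of its elements. Discard the at most $\alpha(m)$ elements that lie in some $G(r)$. Replace each of the others by a generator $g\in N\gamma$ of the same cyclic subgroup.

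By \eqref{box}, at most $7^m$ of these $g$ have $\pi(g)$ fixing a point, and at most $15^m$ have $\pi(g)$ a $7$-cycle. Each remaining $g$ lies in two of the $21^m$ sets \eqref{box} for which $M$ is the stabilizer of a $2$-set. Therefore
\[
\omega(G)\le\alpha(m)+7^m+15^m+\tfrac12\,21^m,
\]
and the upper limit of $\omega(G)/\sigma(G)$ is at most $21/30=7/10$.
\end{proof}

\end{document}
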